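\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bq}{/\!\!/}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

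\begin{document}
\title[The Witten genus of a biquotient]{The Stolz conjecture on the Witten genus: the case of biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Witten genus vanishes on every spin biquotient of positive dimension whose first rational Pontryagin class is zero. This proves the Stolz conjecture for biquotients.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

By the theorem of Lichnerowicz, positive scalar curvature forces the $\widehat{A}$-genus of a closed spin manifold to vanish. The main candidate for an obstruction of this kind to positive Ricci curvature is the Witten genus \cite{Witten},
\begin{equation} \label{1.1}
\varphi_W(M) = \int_M \widehat{A}(TM) \, \ch \Big( \bigotimes_{n \ge 1} S_{q^n} (TM \otimes \C - \C^{\dim M}) \Big).
\end{equation}
A spin manifold is {\em string} if $\frac{p_1}{2} = 0$. The Stolz conjecture \cite{Stolz}, which was also made by H\"ohn, says that $\varphi_W(M) = 0$ for every closed string manifold of positive Ricci curvature. The condition on $p_1$ cannot be dropped, since Ricci-positive manifolds generate the kernel of $\widehat{A}$ in rational spin bordism \cite{HH}.

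The evidence for the conjecture comes from checking it on the standard families of Ricci-positive manifolds. It is known for complete intersections in projective space (Landweber--Stong), for homogeneous spaces and, more generally, manifolds with a nontrivial $\SU(2)$-action (Dessai, H\"ohn), and for manifolds of cohomogeneity one (Dessai). For these results see \cite{Dessai1,Dessai2,Stolz}. Wiemeler proved it for toric Fano manifolds and for nonnegatively curved torus manifolds \cite{Wiemeler}.

We deal here with another standard family, for which, to our knowledge, the conjecture was open. Say that a compact group acts {\em effectively freely} if every element with a fixed point acts trivially. Let $G$ be a compact connected Lie group and let $H$ be a closed subgroup of $G \times G$, acting on $G$ by $(h_L, h_R) \cdot g = h_L g h_R^{-1}$. If the action is effectively free then the quotient $G \bq H$ is a closed manifold, called a {\em biquotient}. Biquotients are the main source of closed manifolds with nonnegative sectional curvature; see \cite{Totaro}. Those with finite fundamental group have metrics of positive Ricci curvature \cite{ST}.

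\begin{theorem} \label{theorem1}
Let $M$ be a biquotient of positive dimension. If $M$ is spin and $p_1(M) = 0$ in $\HH^4(M; \Q)$ then $\varphi_W(M) = 0$. In particular, the Stolz conjecture holds for all biquotients.
\end{theorem}

Compact homogeneous spaces are biquotients, as are quotients of products of spheres by free linear torus actions, so Theorem \ref{theorem1} contains those cases. The method also applies to other free quotients.

\begin{theorem} \label{theorem2}
Let $K$ be a compact connected Lie group with simple Lie algebra, acting nontrivially on a closed connected manifold $X$. Let $H \neq K$ be a closed subgroup that acts effectively freely. If $X/H$ is spin and $p_1(X/H) = 0$ in $\HH^4(X/H; \Q)$ then $\varphi_W(X/H) = 0$.
\end{theorem}

When $H$ is trivial, this is the theorem of Dessai and H\"ohn. That theorem does not apply directly to a general $H$, because the action of $K$ does not descend to $X/H$. For a biquotient, only the normalizer of $H$ in $G \times G$ acts on $G \bq H$, and its identity component can be abelian.

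Our way around this has a parallel in the transverse index theorem of Gorokhovsky and Lott \cite{GL}. They also lack a group action, and work with an abelian Lie algebra instead. They express their index as an average, over the Lie algebra, of a sum of fixed-point terms. The individual terms have poles, but a delocalized formula of Kirillov type shows that the sum is holomorphic. The average can therefore be taken along any imaginary translate of the Lie algebra. Sending the translate to infinity gives their vanishing theorem for the basic Dirac operator \cite[Sections 5.3, 6.1 and 6.3]{GL}. This last step goes back to Atiyah and Hirzebruch \cite{AH}.

To see the parallel for $M = X/H$, let $\ft \subset \fa$ be the Lie algebras of maximal tori $T \subset H$ and $A \subset K$. Although $\fa$ does not act on $M$, it acts on $X/T$, and $\varphi_W(M)$ is proportional to a twisted index on $X/T$. Each integral vector $v \in \fa$ gives a sum $F(z)$ of meromorphic fixed-point terms on the line $\C v$, with
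\begin{equation} \label{1.2}
F(0) = \text{(nonzero constant)} \cdot \varphi_W(M).
\end{equation}
The delocalized formula removes the real poles of $F$. However, the terms are now built from theta functions, and for most directions $v$ we have no control over the remaining poles. The condition $p_1(M) = 0$ singles out a quadratic form $B$ on $\fa$. If $v$ is $B$-orthogonal to $\ft$ then all of the poles cancel. If in addition $B(v) > 0$ then the translated averages tend to zero, and $F$ vanishes. This analytic statement is a case of Liu's vanishing theorem \cite{Liu}; see also \cite{Dessai1}. We include its proof, arranged along the lines of \cite{GL}.

The problem is thus to find a good direction in the Lie algebra. The form $B$ is often indefinite, and for a locally free action such a direction need not exist. The main new point of the paper is that it always exists for a biquotient. Freeness forces a family of determinants, indexed by the Weyl group, to have the same absolute value. If there were no good direction, a homotopy would determine enough of their signs to contradict an averaging identity for the Weyl group.

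Curvature plays no role in our arguments, and we have nothing to say about the Stolz conjecture for general Ricci-positive manifolds. We also do not know whether Theorem \ref{theorem2} holds for all semisimple $K$.

In Section \ref{section2} we construct the form $B$ and pass from $H$ to its maximal torus. Section \ref{section3} contains the cancellation of poles and the averaging argument. In Section \ref{section4} we prove Theorem \ref{theorem2}. Section \ref{section5}, which does not use Section \ref{section4}, gives the proof of Theorem \ref{theorem1}.

\section{The quadratic form of a free quotient} \label{section2}

Subsection \ref{subsection2.1} expresses the Witten genus by means of a theta function. In Subsection \ref{subsection2.2} we translate the condition $p_1 = 0$ into the existence of a quadratic form. In Subsection \ref{subsection2.3} we move the computation to the quotient by a maximal torus. Characteristic classes are taken with rational coefficients.

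\subsection{The Witten class} \label{subsection2.1}

For $\tau$ in the upper half-plane, put $q = e^{2 \pi i \tau}$ and
\begin{equation} \label{2.1}
\vartheta(z) = \vartheta(z, \tau) = \frac{\sin \pi z}{\pi} \prod_{n \ge 1} \frac{(1 - q^n e^{2 \pi i z})(1 - q^n e^{-2 \pi i z})}{(1 - q^n)^2}.
\end{equation}
This is the odd Jacobi theta function, normalized by $\vartheta^\prime(0) = 1$. Its zeros are the points of $\Z + \tau \Z$. For $m \in \Z$ and $\left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right) \in \operatorname{SL}(2, \Z)$, it satisfies
\begin{gather}
\vartheta(z + 2m) = \vartheta(z), \qquad \vartheta(z + 2 m \tau) = e^{- 4 \pi i (m^2 \tau + m z)} \, \vartheta(z), \label{2.2} \\
\vartheta \Big( \frac{z}{c \tau + d}, \frac{a \tau + b}{c \tau + d} \Big) = \frac{1}{c \tau + d} \, e^{\pi i c z^2/(c \tau + d)} \, \vartheta(z, \tau). \label{2.3}
\end{gather}
If $E$ is a real vector bundle with total Pontryagin class $\prod_j (1 + y_j^2)$, put $\cW(E) = \prod_j y_j/\vartheta(y_j)$. When $\dim M = 2n$, comparison with (\ref{1.1}) gives
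\begin{equation} \label{2.4}
\int_M \cW(TM) = (2 \pi i)^n \, \varphi_W(M).
\end{equation}
The Witten genus vanishes in odd dimensions, and it is multiplied by the degree when we pass to a finite cover.

\subsection{The form $B$} \label{subsection2.2}

\begin{assumption} \label{assumption1}
1. $K$ is a simply-connected compact Lie group, acting with finite kernel on a closed connected manifold $X$. \\
2. $H$ is a closed connected subgroup of $K$ that acts effectively freely. \\
3. $M = X/H$ is an even-dimensional spin manifold with $p_1(M) = 0$.
\end{assumption}

Choose maximal tori $T \subset H$ and $A \subset K$ with $T \subset A$. We identify $\HH^4(BK; \Q)$ with the space of Weyl-invariant rational quadratic forms on $\fa$, and similarly for $H$. The first Pontryagin class of a real representation with weights $\pm \mu_j$ is then $\sum_j \mu_j^2$. For the adjoint representation of $H$, it is
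\begin{equation} \label{2.5}
\kappa_H = \sum_{\gamma > 0} \gamma^2,
\end{equation}
where $\gamma$ runs over the positive roots of $H$. We write $B(x,y)$ for the symmetric bilinear form with $B(x,x) = B(x)$.

\begin{proposition} \label{proposition1}
There is a Weyl-invariant rational quadratic form $B$ on $\fa$ such that \\
1. The equivariant class $p_1^K(TX) \in \HH^4_K(X; \Q)$ is the image of $B$, and \\
2. $B \big|_\ft = \kappa_H$.
\end{proposition}
\begin{proof}
Let $X_H$ and $X_K$ be the Borel constructions. The map $X_H \rightarrow BH \times X_K$ is a homotopy pullback of the diagonal map $BK \rightarrow BK \times BK$, and has homotopy fiber $K$. As $K$ is $2$-connected, the Serre spectral sequence shows that for each of these two maps, the kernel on $\HH^4$ is the image of the transgression from $\HH^3(K; \Q)$. For the diagonal map, the kernel consists of the classes $B \otimes 1 - 1 \otimes B$ with $B \in \HH^4(BK; \Q)$. By naturality, the kernel of
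\begin{equation} \label{2.6}
\HH^4(BH \times X_K; \Q) \rightarrow \HH^4_H(X; \Q) = \HH^4(M; \Q)
\end{equation}
consists of the pullbacks of these classes.

The $H$-bundle $TX$ is the sum of the pullback of $TM$ and $X \times \fh$. Hence (\ref{2.6}) sends $\kappa_H \otimes 1 - 1 \otimes p_1^K(TX)$ to $-p_1(M) = 0$. This class is therefore the pullback of some $B \otimes 1 - 1 \otimes B$. Its two K\"unneth components give the two assertions.
\end{proof}

The transgression used here is the one that underlies the computations of Eschenburg and Singhof for biquotients \cite{Eschenburg,Singhof}. We fix a form $B$ as in Proposition \ref{proposition1}.

\begin{lemma} \label{lemma1}
Suppose that the vector field generated by $x \in \fa$ vanishes at $p \in X$. Then $B(x) = \sum_j \mu_j(x)^2$, where $\pm \mu_j$ are the weights on $T_pX$ of the isotropy algebra $\fa_p$. In particular, $B(x) > 0$ if $x \neq 0$.
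\end{lemma}
\begin{proof}
To obtain the formula, restrict Proposition \ref{proposition1}.1 to $p$. If all $\mu_j(x)$ are zero then the vector field, which is Killing for an invariant metric, has vanishing $1$-jet at $p$. It is then identically zero, so $x = 0$.
\end{proof}

\begin{example} \label{example1}
Take $X = G = \SU(2)^2$ and $K = G \times G$. Identify the Cartan subalgebra of $\SU(2)$ with $\R$ so that the positive root is $2x$, and write elements of $\fa$ as $(x_L, x_R) \in \R^2 \oplus \R^2$. Given $k \in \Z$, let $H$ be the torus with Lie algebra $\{ ((t_1, t_2), (0, k t_1)) \}$. Then $M$ is an $S^2$-bundle over $S^2$, and
\begin{equation} \label{2.7}
B(x) = 4 \left( - k^2 x_{L,1}^2 + (1 + k^2) x_{R,1}^2 + x_{R,2}^2 \right).
\end{equation}
Already here, $B$ is degenerate, and indefinite if $k \neq 0$.
\end{example}

\subsection{Passage to the maximal torus} \label{subsection2.3}

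Put $Y = X/T$. It is the total space of a fiber bundle $\pi : Y \rightarrow M$ with fiber $H/T$. The vertical tangent bundle is $V = \bigoplus_{\gamma > 0} L_\gamma$, where $L_\gamma = X \times_T \C_\gamma$. We orient $Y$ using $TY = \pi^* TM \oplus V$. The torus $A$ acts on $Y$ and on each $L_\gamma$, through its action on $X$. An integral vector $v \in \fa$ thus gives a circle action. Let $z$ denote the generator of $\HH^2(BS^1; \Z)$.

\begin{lemma} \label{lemma2}
1. $TY \oplus V$ is spin. \\
2. If $W_H$ is the Weyl group of $H$ then
\begin{equation} \label{2.8}
\int_Y \cW(TY) \prod_{\gamma > 0} \vartheta(c_1(L_\gamma)) = |W_H| \int_M \cW(TM).
\end{equation}
3. If $v$ is integral and $B(v, \ft) = 0$ then
\begin{equation} \label{2.9}
p_1^{S^1}(TY) - p_1^{S^1}(V) = B(v) \, z^2.
\end{equation}
\end{lemma}
\begin{proof}
The first part holds because $TY \oplus V = \pi^* TM \oplus V \oplus V$. The integrand on the left of (\ref{2.8}) equals $\pi^* \cW(TM) \, e(V)$, and the fiber integral of the Euler class $e(V)$ is $\chi(H/T) = |W_H|$.

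For the last part, use $\HH^*_{S^1}(Y; \Q) = \HH^*_{S^1 \times T}(X; \Q)$. This ring receives a homomorphism from the polynomials in $(z, t) \in \R \oplus \ft$. The bundle $TX$ is the sum of the pullback of $TY$ and the trivial bundle $X \times \ft$. By Proposition \ref{proposition1}, the class $p_1^{S^1}(TY)$ is the image of
\begin{equation} \label{2.10}
B(zv + t) = B(v) \, z^2 + 2 z B(v, t) + \kappa_H(t).
\end{equation}
The middle term is zero, and the last term maps to $p_1^{S^1}(V)$.
\end{proof}

Formula (\ref{2.8}) is a cohomological version of the Weyl integration formula; compare \cite[Section 4.1]{GL} and \cite{Martin}.

\section{Cancellation of poles and averaging} \label{section3}

In Subsection \ref{subsection3.1} we introduce the sum of fixed-point terms and use the delocalized index formula to remove its real poles. Subsection \ref{subsection3.2} removes the other poles by a modular transformation, an argument that is due to Liu \cite{Liu}. In Subsection \ref{subsection3.3} we average along translates of the real axis.

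\subsection{The real poles} \label{subsection3.1}

Let $Y$ be any closed oriented manifold of dimension $2N$ with a circle action, and let $V = L_1 \oplus \cdots \oplus L_k$ be a sum of equivariant complex line bundles. Let $Z$ be a component of the fixed-point set. Give its normal bundle the complex structure for which the weights $m_j$ are positive, and orient $Z$ accordingly. Write $x_j + m_j z$ for the equivariant Chern roots of the normal bundle, and $u_l + n_l z$ for the equivariant Chern class of $L_l \big|_Z$.

\begin{assumption} \label{assumption2}
1. $TY \oplus V$ is spin. \\
2. There is a constant $\beta > 0$ such that for every $Z$,
\begin{equation} \label{3.1}
p_1(TZ) + \sum_j (x_j + m_j z)^2 - \sum_l (u_l + n_l z)^2 = \beta z^2
\end{equation}
in $\HH^*(Z; \Q)[z]$.
\end{assumption}

Now regard $z$ as a complex variable and put
\begin{equation} \label{3.2}
F_Z(z, \tau) = \int_Z \cW(TZ) \, \frac{\prod_l \vartheta(u_l + n_l z)}{\prod_j \vartheta(x_j + m_j z)}, \qquad F = \sum_Z F_Z.
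\end{equation}
For fixed $\tau$, each $F_Z$ is meromorphic in $z$, with poles only in $\Q + \tau \Q$. It typically has poles on the real axis, so that its average there diverges.

\begin{lemma} \label{lemma3}
For every $\tau$, the function $F(\cdot, \tau)$ is holomorphic at each real point, and
\begin{equation} \label{3.3}
F(0, \tau) = \int_Y \cW(TY) \prod_l \vartheta(c_1(L_l)).
\end{equation}
\end{lemma}
\begin{proof}
The spinor bundle of $TY \oplus V$ is a $\Z_2$-graded Clifford module on $Y$, on which the double cover of the circle acts. Twist its Dirac-type operator by the coefficient of $q^s$ in
\begin{equation} \label{3.4}
\bigotimes_{n \ge 1} S_{q^n}(TY \otimes \C - \C^{2N}) \otimes \bigotimes_{n \ge 1} \Lambda_{-q^n}(V \otimes_\R \C - \C^{2k}).
\end{equation}
The equivariant index is a Laurent polynomial in $e^{\pi i z}$. For small real $z$, the Kirillov formula \cite[Theorem 8.2]{BGV} equates this index with the integral over $Y$ of the equivariant $\widehat{A}$-form times the equivariant relative Chern character. By (\ref{2.1}), up to a nonzero constant that is independent of $s$, this integral is the coefficient $f_s(z)$ of $q^s$ in the equivariant extension of the right-hand side of (\ref{3.3}). So $f_s$ extends to an entire function. For small $z \neq 0$, the localization formula \cite[Theorem 7.13]{BGV} identifies $f_s(z)$ with the coefficient of $q^s$ in $F$. The latter coefficient is a rational function of $e^{\pi i z}$, so the two agree identically.

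Fix $\tau$ and $z_0 \in \R$, and take a small circle about $z_0$. The function $1/\vartheta(w, \tau)$ is holomorphic in $(w, q)$ when $w \notin \Z$ and $|q| < e^{-2 \pi |\Image w|}$. Hence $\sum_s q^s f_s(z)$ converges to $F(z, \tau)$ uniformly on the circle. By the maximum principle, it converges to a holomorphic function on the enclosed disk. This function agrees with the meromorphic function $F$, which therefore has no pole at $z_0$. Taking $z_0 = 0$ gives (\ref{3.3}).
\end{proof}

\subsection{The remaining poles} \label{subsection3.2}

\begin{lemma} \label{lemma4}
We have $F(z + 2, \tau) = F(z, \tau)$. For $m \in \Z$ and $\left( \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right) \in \operatorname{SL}(2, \Z)$,
\begin{gather}
F(z + 2 m \tau, \tau) = e^{4 \pi i \beta (m^2 \tau + m z)} \, F(z, \tau), \label{3.5} \\
F \Big( \frac{z}{c \tau + d}, \frac{a \tau + b}{c \tau + d} \Big) = (c \tau + d)^{N-k} \, e^{- \pi i c \beta z^2/(c \tau + d)} \, F(z, \tau). \label{3.6}
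\end{gather}
\end{lemma}
\begin{proof}
We check these for each $F_Z$. The coefficients of $z^2$ and $z$ in (\ref{3.1}) give
\begin{equation} \label{3.7}
\sum_j m_j^2 - \sum_l n_l^2 = \beta, \qquad \sum_j m_j x_j = \sum_l n_l u_l.
\end{equation}
Together with (\ref{2.2}), this yields the periodicity and (\ref{3.5}).

For (\ref{3.6}), put $J = c \tau + d$ and $2e = \dim Z$. On the left-hand side, divide all Chern roots by $J$, including those of $TZ \otimes \C$, and compensate by multiplying the integral by $J^e$. Now apply (\ref{2.3}). The $N - e$ factors in the denominator of (\ref{3.2}) contribute $J^{N-e}$, and the numerator contributes $J^{-k}$. The class $\cW(TZ)$ contributes no power of $J$. The exponential factors combine to the exponential of $- \pi i c/J$ times the left-hand side of (\ref{3.1}).
\end{proof}

\begin{corollary} \label{corollary1}
For every $\tau$, the function $F(\cdot, \tau)$ is entire.
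\end{corollary}
\begin{proof}
A possible pole can be written as $z_0 = \rho \, (c \tau + d)$, where $\rho \in \Q$ and $c, d$ are coprime integers. Complete $(c,d)$ to an element of $\operatorname{SL}(2, \Z)$. Since $\rho$ is real, Lemma \ref{lemma3} says that the left-hand side of (\ref{3.6}) is holomorphic at $z = z_0$. So is $F(z, \tau)$.
\end{proof}

\subsection{Translating the average} \label{subsection3.3}

For a continuous function $f$ on $\R$ of period $2$, write $\AV_x f(x) = \frac12 \int_0^2 f(x) \, dx$.

\begin{proposition} \label{proposition2}
Under Assumption \ref{assumption2}, $F$ is identically zero.
\end{proposition}
\begin{proof}
Fix $\tau$. Given $s \in \Z$ and $Q \in \C$, put
\begin{equation} \label{3.8}
{\mathcal N}_s(Q) = \AV_x \left( e^{- \pi i s (x + Q)} \, F(x + Q, \tau) \right).
\end{equation}
As $F$ is entire and periodic, ${\mathcal N}_s(Q)$ does not depend on $Q$. Taking $Q = 2 m \tau$ and using (\ref{3.5}), we obtain
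\begin{equation} \label{3.9}
|{\mathcal N}_s(0)| \le e^{(2 \pi s m - 4 \pi \beta m^2) \Image \tau} \, \max_{x \in \R} |F(x, \tau)|.
\end{equation}
Since $\beta > 0$, the right-hand side tends to zero as $m \rightarrow \infty$. Thus all Fourier coefficients of $F(\cdot, \tau)$ vanish.
\end{proof}

We return to the setting of Section \ref{section2}. Put $\ft^\perp = \{ v \in \fa : B(v, \ft) = 0 \}$.

\begin{corollary} \label{corollary2}
Under Assumption \ref{assumption1}, if $B(v) > 0$ for some $v \in \ft^\perp$ then $\varphi_W(M) = 0$.
\end{corollary}
\begin{proof}
The subspace $\ft^\perp$ is rational, so we can take $v$ to be integral. By Lemma \ref{lemma2}, the corresponding circle action on $Y = X/T$ satisfies Assumption \ref{assumption2} with $\beta = B(v)$. Now combine Proposition \ref{proposition2} with (\ref{3.3}), (\ref{2.8}) and (\ref{2.4}).
\end{proof}

\begin{example} \label{example2}
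In Example \ref{example1}, the vector $v = ((0,0),(1,0))$ lies in $\ft^\perp$ and has $B(v) = 4(1 + k^2)$.
\end{example}

\section{The case of a simple group} \label{section4}

Here we prove Theorem \ref{theorem2}. The form $B$ is now definite or zero, and the argument divides according to the rank of $H$.

Replace $K$ by its universal cover, and $H$ by the identity component of its preimage. This replaces $X/H$ by a finite cover. We may suppose that its dimension is even, so that Assumption \ref{assumption1} holds. We still have $\dim H < \dim K$. Since $K$ is simple, $B = a \kappa_K$ for some $a \in \Q$. Here $\kappa_K = \sum_{\alpha > 0} \alpha^2$ is the sum over the positive roots of $K$, which is positive-definite.

\subsection{Subgroups of smaller rank} \label{subsection4.1}

Suppose that $\ft \neq \fa$. If $a > 0$ then Corollary \ref{corollary2} applies to any nonzero $v \in \ft^\perp$.

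If $a \le 0$ then by Lemma \ref{lemma1}, no nonzero element of $\fa$ has a zero on $X$. Choose an integral vector $v \notin \ft$. Its circle action on $Y$ has no fixed point, since a fixed point would give a zero of $v + t$ on $X$ for some $t \in \ft$. By the localization formula, the left-hand side of (\ref{2.8}) vanishes.

\subsection{Subgroups of maximal rank} \label{subsection4.2}

Suppose that $\ft = \fa$. The roots of $H$ form a proper subset of the roots of $K$, and $\kappa_H = a \kappa_K$. Hence $a < 1$. Let $W$ be the Weyl group of $K$, and put $\Theta(t) = \prod_{\gamma > 0} \vartheta(\gamma(t))$.

\begin{lemma} \label{lemma5}
$\sum_{w \in W} \det(w) \, \Theta(wt) = 0$ for all $t \in \ft$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{proposition2} to $Y_0 = K/T$ and $V_0 = \bigoplus_{\gamma > 0} K \times_T \C_\gamma$. Given $p \in X$, the map $Y_0 \rightarrow Y$ that sends $kT$ to $[k^{-1} p]$ pulls $V$ back to $V_0$. It pulls $TY$ back to a stably trivial bundle, because $TX$ is trivialized along the orbit map by the action of $K$. As $TY \oplus V$ is spin, so is $V_0$. The flag manifold $Y_0$ is also spin.

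Let a regular integral vector $v$ act on $Y_0$ from the left. The fixed points are indexed by $W$. At each of them, the left-hand side of (\ref{3.1}) is $(1 - a) \kappa_K(v) z^2$. So Assumption \ref{assumption2} holds, and
\begin{equation} \label{4.1}
0 = F(z, \tau) = \pm \frac{\sum_{w \in W} \det(w) \, \Theta(z \, wv)}{\prod_{\alpha > 0} \vartheta(z \, \alpha(v))}.
\end{equation}
The points $zv$ obtained in this way, with $z$ real, are dense in $\ft$.
\end{proof}

The normalizer of $T$ in $K$ preserves the orientation of $X$. Hence $W$ acts on $Y$, with $w$ multiplying the orientation by $\det(w)$. The class $\cW(TY)$ is $W$-invariant. The product in (\ref{2.8}) is the image of the Taylor series of $\Theta$ under the $W$-equivariant map $\HH^*(BT; \C) \rightarrow \HH^*(Y; \C)$. Averaging over $W$ and using Lemma \ref{lemma5}, we find that the left-hand side of (\ref{2.8}) is zero. The proof of Theorem \ref{theorem2} is complete.

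\section{The case of a biquotient} \label{section5}

In Subsection \ref{subsection5.1} we reduce to simply-connected groups and put $B$ into a normal form. Subsection \ref{subsection5.2} gives two facts about determinants. We use them in Subsection \ref{subsection5.3} to find the direction required by Corollary \ref{corollary2}.

\subsection{Reductions} \label{subsection5.1}

The next lemma is standard; compare \cite{Totaro}.

\begin{lemma} \label{lemma6}
Every biquotient is finitely covered by a product $(G^\prime \bq H^\prime) \times C^\prime$, where $G^\prime$ is simply-connected, $H^\prime$ is connected and $C^\prime$ is a torus, possibly trivial.
\end{lemma}
\begin{proof}
Given $G \bq H$, choose a finite covering group $\widetilde{G} = G^\prime \times C$ of $G$, with $G^\prime$ simply-connected and $C$ a torus. Let $\widetilde{H}$ be the identity component of the preimage of $H$ in $\widetilde{G} \times \widetilde{G}$. An element of $\widetilde{H}$ with a fixed point on $\widetilde{G}$ acts trivially on $G$. It is then a deck transformation with a fixed point, so it acts trivially on $\widetilde{G}$. Thus $\widetilde{G} \bq \widetilde{H}$ is a biquotient, and it finitely covers $G \bq H$.

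The group $\widetilde{H}$ acts on $C$ by translations, through a homomorphism $\nu : \widetilde{H} \rightarrow C$. Let $H^\prime$ be the image in $G^\prime \times G^\prime$ of the identity component of $\ker \nu$. It acts effectively freely on $G^\prime$. Choose a subtorus $C^\prime \subset C$ whose Lie algebra is complementary to that of $\nu(\widetilde{H})$. The natural map $(G^\prime \bq H^\prime) \times C^\prime \rightarrow \widetilde{G} \bq \widetilde{H}$ is a local diffeomorphism of closed connected manifolds, and hence a finite covering.
\end{proof}

If $C^\prime$ is nontrivial then all Pontryagin numbers vanish. To prove Theorem \ref{theorem1}, we may therefore suppose that $G$ is simply-connected, $H$ is connected and $\dim M$ is even. Assumption \ref{assumption1} then holds with $X = G$ and $K = G \times G$.

Let $S$ be a maximal torus of $G$, with Lie algebra $\fs$ and Weyl group $W$. Put $r = \dim \fs$. After conjugating $H$, we can take $A = S \times S$. We write elements of $\fa = \fs \oplus \fs$ as $x = (x_L, x_R)$. The decomposition $G = \prod_i G_i$ into simple factors gives $\fs = \bigoplus_i \fs_i$ and $W = \prod_i W_i$. Let $\kappa_i$ be the sum of the squares of the positive roots of $G_i$. It is a $W$-invariant form on $\fs$ that depends only on the $\fs_i$-component and is positive-definite on $\fs_i$. Put $\kappa = \sum_i \kappa_i$.

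By Weyl invariance, $B$ is a linear combination of the forms $\kappa_i(x_L)$ and $\kappa_i(x_R)$. The isotropy group of $K$ at the identity of $G$ is the diagonal, acting by the adjoint representation. So Lemma \ref{lemma1} gives $B((y,y)) = \kappa(y)$ for all $y \in \fs$. It follows that
\begin{equation} \label{5.1}
B(x) = \sum_i \left( (1 + b_i) \, \kappa_i(x_L) - b_i \, \kappa_i(x_R) \right)
\end{equation}
for some $b_i \in \Q$. Inversion in the factor $G_i$ exchanges its left and right actions. This does not change the manifold $M$, and it replaces $b_i$ by $-1 - b_i$. We can thus arrange that $b_i \ge - \frac12$ for every $i$. Then $B$ is positive-definite on $\fs \oplus 0$.

\subsection{Determinants} \label{subsection5.2}

For $w \in W$, define $f_w : \ft \rightarrow \fs$ by $f_w(t) = t_R - w t_L$.

\begin{lemma} \label{lemma9}
Each $f_w$ is injective, so $\dim \ft \le r$. If $\dim \ft = r$ then $|\det f_w|$, computed in fixed bases of $\ft$ and $\fs$, is independent of $w$.
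\end{lemma}
\begin{proof}
Let $n \in G$ represent $w$. The map $f_w$ is the derivative of the homomorphism
\begin{equation} \label{5.2}
T \rightarrow S, \qquad (h_L, h_R) \mapsto h_R \, (n h_L n^{-1})^{-1}.
\end{equation}
The kernel of (\ref{5.2}) is the stabilizer in $T$ of the point $n^{-1} \in G$. Since the action is effectively free, this is the finite group $\Gamma$ of elements of $T$ that act trivially on $G$. If $\dim \ft = r$ then (\ref{5.2}) is a covering of degree $|\Gamma|$. In lattice bases we therefore have $|\det f_w| = |\Gamma|$ for all $w$.
\end{proof}

\begin{lemma} \label{lemma10}
For every linear map $\Phi : \fs \rightarrow \fs$,
\begin{equation} \label{5.3}
\sum_{w \in W} \det(w) \, \det(\Phi - w) = (-1)^r \, |W|.
\end{equation}
\end{lemma}
\begin{proof}
We first recall why $\Lambda^j \fs$ has no nonzero $W$-invariant vector when $j > 0$. An alternating form that is invariant under a reflection is annihilated by contraction with the corresponding coroot. The coroots span $\fs$, so a $W$-invariant form of positive degree is zero. Consequently $\sum_w \Lambda^j w = 0$ for $j > 0$. Since $\det(w) = \det(w^{-1})$, the left-hand side of (\ref{5.3}) equals
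\begin{equation} \label{5.4}
(-1)^r \sum_{w \in W} \det(1 - w^{-1} \Phi) = (-1)^r \sum_{j=0}^r (-1)^j \sum_{w \in W} \tr \left( \Lambda^j w^{-1} \circ \Lambda^j \Phi \right).
\end{equation}
Only the term $j = 0$ survives.
\end{proof}

\subsection{A positive direction} \label{subsection5.3}

\begin{proposition} \label{proposition3}
If $\dim M > 0$ then there is some $v \in \ft^\perp$ with $B(v) > 0$.
\end{proposition}
\begin{proof}
Suppose, to the contrary, that $B \le 0$ on $\ft^\perp$.

{\em Step 1. The subspace $\ft$ is a graph.}
If $B$ is positive-definite on a subspace $P \subset \fa$ then $P \cap \ft^\perp = 0$. So the map $P \rightarrow \ft^*$ given by $x \mapsto B(x, \cdot)$ is injective, and $\dim P \le \dim \ft \le r$.

Taking $P = \fs \oplus 0$, we see that $\dim \ft = r$ and that this map is an isomorphism. If some $b_i$ were negative then we could take $P = \fs \oplus \fs_i$, whose dimension is too large. Hence $b_i \ge 0$ for all $i$.

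If $t \in \ft$ has $t_L = 0$ then $B(x, t) = 0$ for all $x \in \fs \oplus 0$. Every element of $\ft^*$ then vanishes on $t$, so $t = 0$. Thus there is a linear map $\Phi : \fs \rightarrow \fs$ with
\begin{equation} \label{5.5}
\ft = \{ (y, \Phi y) : y \in \fs \}.
\end{equation}

{\em Step 2. An inequality for $\Phi$.}
The kernel of the left projection $\fh \rightarrow \fg$ is an ideal of $\fh$. A nonzero ideal would meet $\ft$ nontrivially, so this projection is injective. By (\ref{5.5}), it identifies $\ft$ with $\fs$, and it identifies the roots of $H$ with a subset of the roots of $G$. The subset is proper, since $\dim G - \dim H = \dim M > 0$. Hence $y \mapsto \kappa(y) - \kappa_H((y, \Phi y))$ is a nonzero positive-semidefinite form on $\fs$. Using $B \big|_\ft = \kappa_H$ and (\ref{5.1}), we can rewrite this form and obtain
\begin{equation} \label{5.6}
\sum_i b_i \left( \kappa_i(\Phi y) - \kappa_i(y) \right) \ge 0 \qquad \text{for all } y \in \fs.
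\end{equation}
The left-hand side is not identically zero, so the set $I = \{ i : b_i > 0 \}$ is nonempty.

{\em Step 3. A homotopy.}
For $\lambda \in [0,1]$, let $E_\lambda : \fs \rightarrow \fs$ be multiplication by $\lambda$ on each $\fs_i$ with $i \in I$, and the identity on the other summands. Put
\begin{equation} \label{5.7}
D_w(\lambda) = \det(\Phi - E_\lambda w).
\end{equation}
By Lemma \ref{lemma9}, the number $|D_w(1)|$ is nonzero and independent of $w$.

We claim that $D_w(\lambda) \neq 0$ for $\lambda \in [0,1)$ as well. Suppose that $\Phi y = E_\lambda w y$. Then $\kappa_i(\Phi y) = \lambda^2 \kappa_i(y)$ for $i \in I$, and (\ref{5.6}) becomes
\begin{equation} \label{5.8}
(\lambda^2 - 1) \sum_{i \in I} b_i \, \kappa_i(y) \ge 0.
\end{equation}
So the $\fs_i$-component of $y$ vanishes for each $i \in I$. It follows that $\Phi y = E_\lambda w y = wy$. As $D_w(1) \neq 0$, we conclude that $y = 0$, which gives the claim. In particular, $D_w(1)$ has the same sign as $D_w(0)$.

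{\em Step 4. The contradiction.}
Choose $i \in I$ and a reflection $\sigma \in W_i$. Since $E_0 \sigma = E_0$, we have $D_{\sigma w}(0) = D_w(0)$ for all $w \in W$. By Step 3, the numbers $D_{\sigma w}(1)$ and $D_w(1)$ have the same sign and the same absolute value, so they are equal. Pairing $w$ with $\sigma w$ gives
\begin{equation} \label{5.9}
\sum_{w \in W} \det(w) \, D_w(1) = 0.
\end{equation}
This is incompatible with Lemma \ref{lemma10}.
\end{proof}

Theorem \ref{theorem1} now follows from Proposition \ref{proposition3} and Corollary \ref{corollary2}.

\begin{remark} \label{remark1}
Proposition \ref{proposition3} fails for actions that are only locally free. Take $G = \SU(2)$ and let $H$ be the circle with Lie algebra $\{ (t, 2t) \}$. The only form (\ref{5.1}) that vanishes on $\ft$ is a positive multiple of $4 x_L^2 - x_R^2$. Then $\ft^\perp = \ft$, on which $B$ is zero. In this example $|\det f_w|$ takes the two values $1$ and $3$, and the quotient is an orbifold.
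\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} M. Atiyah and F. Hirzebruch, Spin-manifolds and group actions, in {\em Essays on Topology and Related Topics}, Springer (1970), 18--28.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer (1992).

\bibitem{Dessai1} A. Dessai, $\mathrm{Spin}^c$-manifolds with $\mathrm{Pin}(2)$-action, Math. Ann. 315 (1999), 511--528.

\bibitem{Dessai2} A. Dessai, Some geometric properties of the Witten genus, in {\em Alpine Perspectives on Algebraic Topology}, Contemp. Math. 504 (2009), 99--115.

\bibitem{Eschenburg} J.-H. Eschenburg, Cohomology of biquotients, Manuscripta Math. 75 (1992), 151--166.

\bibitem{GL} A. Gorokhovsky and J. Lott, The index of a transverse Dirac-type operator: the case of abelian Molino sheaf, J. Reine Angew. Math. 678 (2013), 125--162.

\bibitem{HH} G. H\"ohn and P. H\"ohn, The kernel of the $\widehat{A}$-genus in rational spin bordism is generated by Ricci-positive manifolds, arXiv:2606.19505 (2026).

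\bibitem{Liu} K. Liu, On modular invariance and rigidity theorems, J. Differential Geom. 41 (1995), 343--396.

\bibitem{Martin} S. Martin, Symplectic quotients by a nonabelian group and by its maximal torus, arXiv:math/0001002 (2000).

\bibitem{ST} L. Schwachh\"ofer and W. Tuschmann, Metrics of positive Ricci curvature on quotient spaces, Math. Ann. 330 (2004), 59--91.

\bibitem{Singhof} W. Singhof, On the topology of double coset manifolds, Math. Ann. 297 (1993), 133--146.

\bibitem{Stolz} S. Stolz, A conjecture concerning positive Ricci curvature and the Witten genus, Math. Ann. 304 (1996), 785--800.

\bibitem{Totaro} B. Totaro, Cheeger manifolds and the classification of biquotients, J. Differential Geom. 61 (2002), 397--451.

\bibitem{Wiemeler} M. Wiemeler, On a conjecture of Stolz in the toric case, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{Witten} E. Witten, The index of the Dirac operator in loop space, in {\em Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture Notes in Math. 1326, Springer (1988), 161--181.

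\end{thebibliography}
\end{document}
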